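\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate,hyperref}
\usepackage[utf8]{inputenc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\as}[1]{\langle #1\rangle}
\newcommand{\av}[1]{\Vert #1\Vert}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Strong irreducibility and the scope of criticality theory}
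\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the irreducible positivity preserving semigroups, symmetric or not, that obey the Allegretto-Piepenbrink theorem. Positive supersolutions at the generalized principal eigenvalue exist, for the perturbed semigroup and its adjoint, either for all bounded potentials or only for a meagre set of them. The first case occurs exactly when all asymptotically invariant sequences of sets are trivial. For quadratic forms it is equivalent to weak Poincaré inequalities and to a generic spectral gap. The same alternative answers a question of Schep on positive operators on $L^p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(e^{-tL})_{t>0}$ be an irreducible positivity preserving $C_0$-semigroup on $L^2(X,\mu)$. It may, for instance, come from a closed quadratic form with the first Beurling-Deny criterion. Given a bounded potential $V$, we look for measurable functions $h\colon X\to(0,\infty)$ with
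\begin{equation}\label{eq:main}
 e^{-t(L+V)}h\le e^{-t\lambda}h,\quad t>0. \tag{$\star$}
\end{equation}
The supremum $\lambda(V)$ of the numbers $\lambda$ for which \eqref{eq:main} can be solved is the {\em generalized principal eigenvalue}. For self-adjoint $L$ it is the bottom of the spectrum of $L+V$. Criticality theory rests on the statement that this supremum is attained, both for $L+V$ and for its adjoint. This is the existence part of the Allegretto-Piepenbrink theorem.

The statement is known for elliptic operators \cite{Pin}, for graphs \cite{KPP}, for classes of Schrödinger forms \cite{LSV,Tak} and for irreducible matrices and kernels \cite{VJ,Twe,Num}. The proofs use a local Harnack inequality, compactness or a minorization. M.~Schmidt \cite{Sch} showed that a general irreducible form is subcritical or critical precisely when it has a strictly positive excessive function. He constructed such a function in the presence of a heat kernel and left open what happens otherwise. The absence of excessive functions is still treated as a separate case in recent work, see \cite{Ooi}.

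We give a necessary and sufficient condition. Irreducibility forbids nontrivial invariant sets, and we call a semigroup {\em strongly irreducible} if it does not even have nontrivial asymptotically invariant sequences of sets. Our main result is the following alternative, see Theorem~\ref{thm:semigroups}, and Theorem~\ref{thm:operators} for single operators.
\begin{itemize}
\item If the semigroup is strongly irreducible, then $\lambda(V)$ is attained for $L+V$ and $L^*+V$ for every $V\in L^\infty$.
\item If it is not, then the potentials with this property form a meagre subset of $L^\infty$.
\end{itemize}
We assume no symmetry, topology, kernel or compactness. The first part contains the existence theorem of \cite{Sch}, and it also applies in infinite dimensions, for example on Wiener space.

For quadratic forms the condition has several other descriptions, see Theorem~\ref{thm:forms}. A critical form is strongly irreducible if and only if it satisfies a weak Poincaré inequality in the sense of \cite{RW,Sch}. Hence two possible defects studied separately in \cite{Sch}, incompleteness of the extended form domain and lack of excessive functions, are the same phenomenon. Either a generic perturbation of the form has a spectral gap, or a generic perturbation is neither subcritical nor critical. For a subcritical form, strong irreducibility says that every Hardy inequality can be derived from a supersolution with no loss in the constant.

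In Appendix~\ref{sec:schep} we treat Schep's question \cite{Schep} whether the exact norm of a positive operator on $L^p$ is given by a Schur test. The same alternative holds there for all $1<p<\infty$.

Both halves of the proof use the concentration function of a supersolution. Strong irreducibility yields a Harnack principle in measure, which says that supersolutions are uniformly concentrated. This gives no compactness, and even convex combinations can escape to infinity. We obtain a limit by averaging, at each point, only the smallest values of a sequence. For the converse, Baire's theorem provides uniform concentration on a ball of potentials. This forces the principal eigenvalue to be weak$^*$ semicontinuous there, so that it has integrable subgradients. These turn out to be products of two ground states and are therefore concentrated. A minimax argument then turns a nontrivial asymptotically invariant sequence into subgradients that are not.

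\section{Preliminaries}

\subsection{Notation and concentration functions}
We fix a nonzero $\sigma$-finite measure space $(X,\mu)$ and a probability measure $m$ equivalent to $\mu$. Functions are real and are identified if they agree a.e. We write $L^0$, $L^+$ and $\cP$ for the measurable functions with values in $\R$, $[0,\infty]$ and $(0,\infty)$, respectively. Convergence in measure refers to $m$, the spaces $L^p$ refer to $\mu$, and $L^\infty$ carries its norm topology unless we say otherwise.

Positivity preserving operators are called {\em positive}. They are extended to $L^+$ by monotone limits. The extensions obey the inequalities of Hölder and Minkowski pointwise, and also Jensen's inequality if they preserve constants.

For $f\in L^0$ and $K\ge1$ we use a multiplicative version of Lévy's concentration function,
$$Q_K(f)=\sup_{t>0}m(t\le f\le Kt).$$
For $f,g\in\cP$ we have $Q_K(f)\to1$ as $K\to\infty$, $Q_K(1/f)=Q_K(f)$, and
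\begin{equation}\label{eq:product}
 Q_{KK'}(fg)\ge Q_K(f)+Q_{K'}(g)-1.
\end{equation}

\begin{lemma}\label{lem:spread}
Let $f\in\cP$ and let $f_n-\tilde f_n\to0$ in measure. If $\tilde f_n=0$ on $C_n$ and $\tilde f_n\ge f$ on $C_n'$, then for every $K$
$$\limsup_{n\to\infty}Q_K(f_n)\le1-\liminf_{n\to\infty}\min\{m(C_n),m(C_n')\}.$$
\end{lemma}
\begin{proof}
Let $E_n=\{t_n\le f_n\le Kt_n\}$ with arbitrary $t_n>0$. Along a subsequence with $t_n\to0$ we have $m(E_n\cap C_n')\to0$. Along a subsequence with $\inf t_n>0$ we have $m(E_n\cap C_n)\to0$.
\end{proof}

\subsection{Two results from convex analysis}
Let $I\colon L^1\to(-\infty,\infty]$ be proper, convex and lower semicontinuous. Its conjugate is $I^*(U)=\sup_\rho(\int U\rho\,d\mu-I(\rho))$, $U\in L^\infty$. Every proper convex weak$^*$ lower semicontinuous function on $L^\infty$ is such a conjugate. We call $\rho\in L^1$ an {\em $\eps$-subgradient} of $I^*$ at $U$ if $I(\rho)+I^*(U)\le\int U\rho\,d\mu+\eps$. Equivalently,
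$$I^*(U')\ge I^*(U)+\int(U'-U)\rho\,d\mu-\eps\quad\text{for all }U'\in L^\infty.$$
Such a $\rho$ exists whenever $I^*(U)<\infty$ and $\eps>0$. For $\eps=0$ we speak of a {\em subgradient}. Thus our subgradients are always integrable functions.

\begin{theorem}[Br{\o}ndsted-Rockafellar \cite{BR}]\label{thm:BR}
If $\rho$ is a $\delta^2$-subgradient of $I^*$ at $U$, then $I^*$ has a subgradient $\rho'$ at some $U'$ with $\av{\rho'-\rho}_1\le\delta$ and $\av{U'-U}_\infty\le\delta$.
\end{theorem}

We also use the minimax theorem \cite{Sio}. Let $D$ and $B$ be convex subsets of topological vector spaces, with $D$ compact. If $\Phi\colon D\times B\to\R$ is separately continuous, convex in the first variable and concave in the second, then $\min_D\sup_B\Phi=\sup_B\min_D\Phi$.

\section{Strong irreducibility and the existence of supersolutions}

In this section $\Theta\colon L^+\to L^+$ is order preserving, positively homogeneous and subadditive, and $f_n\nearrow f$ implies $\Theta f_n\nearrow\Theta f$. We call such maps {\em admissible}. They satisfy Fatou's inequality $\Theta\liminf f_n\le\liminf\Theta f_n$. Nonlinear maps are needed only in the appendix.

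\begin{definition}[Strong irreducibility]
A sequence $(A_n)$ of measurable sets is {\em asymptotically invariant} for $\Theta$ if there is $g\in\cP$ with
$$1_{A_n^c}\Theta(1_{A_n}g)\to0\quad\text{in measure}.$$
It is {\em trivial} if $m(A_n)m(A_n^c)\to0$. The map $\Theta$ is {\em strongly irreducible} if every asymptotically invariant sequence is trivial, and {\em irreducible} if every constant one is.
\end{definition}

These notions do not depend on $m$. They are unchanged if $\Theta$ is replaced by $u\Theta(v\,\cdot)$ with $u,v\in\cP$. For a positive operator $S$ on $L^2$, asymptotic invariance is equivalent to
\begin{equation}\label{eq:ai}
 \as{1_{A_n^c}f,S(1_{A_n}f)}\to0\quad\text{for one (equivalently, every) }f\in L^2\cap\cP,
\end{equation}
and to strong convergence of the operators $1_{A_n^c}S1_{A_n}$ to $0$. This follows from dominated convergence, because the functions bounded by a multiple of a given $f\in L^2\cap\cP$ are dense in $L^2$. Taking complements in \eqref{eq:ai} shows that $S$ is (strongly) irreducible if and only if $S^*$ is.

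\begin{lemma}\label{lem:zero}
Let $\Theta$ be irreducible and let $h\in L^+$ satisfy $\Theta h\le Ch$ for a constant $C>0$. Then $h=0$, $h=\infty$ or $h\in\cP$.
\end{lemma}
\begin{proof}
For $A=\{h>0\}$ and $g=(h\wedge1)+1_{A^c}$ we have $\Theta(1_Ag)\le Ch=0$ on $A^c$. For $A=\{h=\infty\}$ we have $\Theta1_A\le Ch/n$ for all $n$, so $\Theta1_A=0$ on $A^c$. Hence each of the two sets is null or conull.
\end{proof}

\begin{lemma}[Harnack principle in measure]\label{lem:harnack}
Let $\Theta$ be strongly irreducible, $C>0$ and $0<\eta<1$. There is $K$ such that $Q_K(h)\ge1-\eta$ for all $h\in\cP$ with $\Theta h\le Ch$.
\end{lemma}
\begin{proof}
Otherwise there are $h_n\in\cP$ with $\Theta h_n\le Ch_n$ and $Q_{n^n}(h_n)<1-\eta$. We scale them so that $m(h_n<1)\le\eta/2\le m(h_n\le1)$. Then $m(h_n>n^n)>\eta/2$. Choose $0\le j_n<n$ with $m(n^{j_n}<h_n\le n^{j_n+1})\le1/n$ and let $A_n=\{h_n>n^{j_n+1}\}$. Then $\eta/2\le m(A_n)\le1-\eta/2$, and
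$$\Theta1_{A_n}\le Cn^{-j_n-1}h_n\le C/n\quad\text{on }\{h_n\le n^{j_n}\}.$$
The last set exhausts $A_n^c$ up to measure $1/n$. So $(A_n)$ is asymptotically invariant and nontrivial, which is impossible.
\end{proof}

The next lemma replaces compactness. Averaging along subsequences goes back to Komlós \cite{Kom}, but ordinary averages diverge if, say, the $h_n$ are independent copies of a nonintegrable function.

\begin{lemma}[Limits of supersolutions]\label{lem:limit}
Let $\Theta$ be irreducible. Let $h_n\in\cP$ satisfy $\Theta h_n\le w_nh_n$, where $0\le w_n\le C$ and $w_n\to w$ a.e. If $\inf_nQ_K(h_n)>0$ for some $K$, then there is $h\in\cP$ with $\Theta h\le wh$.
\end{lemma}
\begin{proof}
After scaling, $m(1\le h_n\le K)\ge\delta>0$. By the Banach-Saks theorem we may pass to a subsequence such that the Ces\`aro means of $1_{\{h_n<1\}}$ and of $1_{\{h_n\le K\}}$ converge in $L^2(m)$, with limits $a$ and $b$. Then also
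$$a_N=\frac1N\sum_{N<j\le2N}1_{\{h_j<1\}}\to a,\qquad b_N=\frac1N\sum_{N<j\le2N}1_{\{h_j\le K\}}\to b$$
in $L^2(m)$. We restrict $N$ to a sequence along which both limits hold a.e. Since $\int(b-a)\,dm\ge\delta$, there is a rational $\theta\in(0,1)$ for which $E=\{a<\theta<b\}$ has positive measure. Define
$$g_N=\min\Big\{\frac1N\sum_{j\in J}h_j\ \Big|\ J\subseteq\{N+1,\dots,2N\},\ |J|=\lceil\theta N\rceil\Big\},\qquad h=\liminf_Ng_N.$$
As $\Theta$ is order preserving, homogeneous and subadditive, $\Theta g_N\le(\sup_{j>N}w_j)g_N$. In particular $\Theta h\le Ch$ by Fatou's inequality.

At a.e. point of $E$ and for large $N$, at least $\lceil\theta N\rceil$ of the values $h_j$ are at most $K$, so $g_N\le K$. Exactly $Na_N$ of them are smaller than $1$, so $g_N\ge\theta-a_N$. Hence $0<\theta-a\le h\le K$ on $E$, and Lemma~\ref{lem:zero} gives $h\in\cP$. Fatou's inequality now yields $\Theta h\le wh$.
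\end{proof}

Combining the last two lemmas gives our existence result.

\begin{theorem}[Existence of supersolutions]\label{thm:existence}
Let $\Theta$ be admissible and strongly irreducible, and let $c\ge0$. If for every $c'>c$ there is $h\in\cP$ with $\Theta h\le c'h$, then there is $h\in\cP$ with $\Theta h\le ch$.
\end{theorem}

\section{From generic existence to strong irreducibility}

Let $S\ne0$ be an irreducible positive operator on $L^2$. For $U\in L^\infty$ we put
$$\Lambda(U)=\inf\{c\in\R\mid e^USh\le e^ch\text{ for some }h\in\cP\}.$$
The Neumann series shows $\Lambda(U)\le\av U_\infty+\log\av S$. The function $\Lambda$ is increasing, and $\Lambda(U+c)=\Lambda(U)+c$ for $c\in\R$. So either $\Lambda\equiv-\infty$, or $\Lambda$ is finite and $1$-Lipschitz. It is convex because $S(h^\theta k^{1-\theta})\le(Sh)^\theta(Sk)^{1-\theta}$. Let $\cR$ be the set of all $U\in L^\infty$ for which there are $h,k\in\cP$ with
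\begin{equation}\label{eq:pair}
 e^USh\le e^{\Lambda(U)}h,\qquad e^US^*k\le e^{\Lambda(U)}k.
\end{equation}
Since $Sh\ne0$ for $h\in\cP$, this set is empty if $\Lambda\equiv-\infty$.

\begin{theorem}[The alternative for operators]\label{thm:operators}
Let $S\ne0$ be an irreducible positive operator on $L^2$.
\begin{enumerate}[(a)]
\item If $S$ is strongly irreducible, then $\cR=L^\infty$.
\item If $S$ is not strongly irreducible, then $\cR$ is meagre in $L^\infty$.
\end{enumerate}
\end{theorem}

The proof uses that almost superharmonic functions of an ergodic Markov operator are asymptotically independent of any fixed function. Multiplying by them therefore cannot improve concentration.

\begin{lemma}\label{lem:independence}
Let $\pi$ be a probability measure equivalent to $m$. Let $P$ be an irreducible positive operator on $L^2(\pi)$ with $P1=1$ and $\int Pf\,d\pi=\int f\,d\pi$ for all $f$. Let $g_n\in\cP$ satisfy $Pg_n\le c_ng_n$ with constants $c_n\to1$. Then
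$$\limsup_{n\to\infty}Q_K(hg_n)\le Q_{4K}(h)\quad\text{for all }h\in\cP,\ K\ge1.$$
\end{lemma}
\begin{proof}
A bounded function $u$ with $Pu\le u$ is constant. Indeed, $P(u\wedge t)\le u\wedge t$ for each $t\in\R$, with equality by invariance of $\pi$. So $(t-u)_+$ is fixed by $P$, and by Lemma~\ref{lem:zero} it is zero or strictly positive.

Since the $g_n$ may be rescaled, it suffices to bound $\limsup m(1\le hg_n\le K)$. We pass to a subsequence that realizes this upper limit and along which $g_n\wedge2^j$ converges weak$^*$ for each $j\in\Z$. As $P(g_n\wedge2^j)\le(c_n\vee1)(g_n\wedge2^j)$, all the limits are constant.

Let $\varphi_j$ be the continuous function on $(0,\infty)$ that equals $1$ at $2^j$, vanishes outside $(2^{j-1},2^{j+1})$ and is affine on the two remaining intervals. Then $\sum_j\varphi_j=1$, and $\varphi_j(s)$ is a linear combination of $s\wedge2^{j-1}$, $s\wedge2^j$ and $s\wedge2^{j+1}$. Hence $\varphi_j(g_n)$ converges weak$^*$ to a constant $\gamma_j\ge0$, and $\sum_j\gamma_j\le1$.

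Put $E_j=\{2^{-j-1}\le h\le K2^{-j+1}\}$. We have $m(E_j)\le Q_{4K}(h)$, and $\sum_jm(E_j)<\infty$ because the $E_j$ have bounded overlap. A point with $1\le hg_n\le K$ and $\varphi_j(g_n)>0$ lies in $E_j$. By dominated convergence for series,
$$m(1\le hg_n\le K)\le\sum_j\int_{E_j}\varphi_j(g_n)\,dm\longrightarrow\sum_j\gamma_jm(E_j)\le Q_{4K}(h),$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:operators}]
(a): Theorem~\ref{thm:existence}, applied to $e^US$, gives $h$ as in \eqref{eq:pair}. In particular $\Lambda(U)$ is finite. Let $c>\Lambda(U)$, choose $g\in\cP$ with $\int ghe^{-U}d\mu<\infty$, and put $k_c=\sum_{j\ge0}e^{-cj}(e^US^*)^jg$. By duality,
$$\int k_che^{-U}d\mu=\sum_{j\ge0}e^{-cj}\int ge^{-U}(e^US)^jh\,d\mu<\infty.$$
So $k_c\in\cP$ and $e^US^*k_c\le e^ck_c$. Theorem~\ref{thm:existence}, applied to $e^US^*$, gives $k$.

(b): We assume that $\cR$ is not meagre, so that $\Lambda$ is finite. Let $(A_n)$ be asymptotically invariant with $m(A_n)\to a$, and let $0<\eta<1/2$. We will show
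\begin{equation}\label{eq:goal}
 \min\{a,1-a\}\le8\eta.
\end{equation}
Since $\eta$ is arbitrary and we may pass to subsequences, this proves strong irreducibility.

Let $\cR_K$ be the set of $U$ for which \eqref{eq:pair} has a solution with $Q_K(h)>1-\eta$ and $Q_K(k)>1-\eta$. Then $\cR=\bigcup_{K=1}^\infty\cR_K$. Hence we can fix $K$ and a closed ball $B\subseteq\overline{\cR_K}$ of positive radius. Let $F=\Lambda$ on $B$ and $F=\infty$ elsewhere.

{\em Step 1: $F$ is weak$^*$ lower semicontinuous, and the infimum defining $\Lambda(U)$ is attained for $U\in B$.} Let $U_n\in B$ satisfy $\Lambda(U_n)\le c$ and $U_n\to U$ a.e. There are elements of $\cR_K$ within distance $1/n$ of $U_n$. They provide $h_n\in\cP$ with
$$Sh_n\le e^{c+2/n-U_n}h_n,\qquad Q_K(h_n)>1-\eta.$$
Lemma~\ref{lem:limit} gives $h\in\cP$ with $e^USh\le e^ch$. For a constant sequence and $c=\Lambda(U)$ this is the second claim. In general it shows that the bounded convex set $\{F\le c\}$ is closed in $L^2(m)$, hence weakly compact there. On bounded subsets of $L^\infty$ the weak topology of $L^2(m)$ is the weak$^*$ topology. This proves the first claim.

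{\em Step 2: Subgradients are concentrated.} Let $\rho$ be a subgradient of $F$ at an interior point $U$ of $B$. By convexity,
$$\Lambda(U+W)\ge\Lambda(U)+\int W\rho\,d\mu\quad\text{for all }W\in L^\infty.$$
Testing with $W\le0$ and with constants shows that $\pi=\rho\mu$ is a probability measure. By Step~1 there is $h\in\cP$ such that
$$Pf=e^{U-\Lambda(U)}h^{-1}S(hf)$$
satisfies $P1\le1$.

Let $g>0$ be bounded and bounded away from $0$, and let $W=\min\{\log(g/Pg),N\}$ with $N>0$. Then $W\in L^\infty$ and $e^{U+W}S(hg)\le e^{\Lambda(U)}hg$. Hence $\Lambda(U+W)\le\Lambda(U)$ and $\int W\,d\pi\le0$. Letting $N\to\infty$ gives $\int\log g\,d\pi\le\int\log Pg\,d\pi$. For bounded $f$ and small $|t|$ we conclude
$$\int\log(1+tf)\,d\pi\le\int\log(1+tPf)\,d\pi.$$
Dividing by $t$ and letting $t\to0$ from both sides yields $\int Pf\,d\pi=\int f\,d\pi$. In other words, $k=e^U\rho/h$ solves $e^US^*k=e^{\Lambda(U)}k$. By Lemma~\ref{lem:zero}, $k\in\cP$. Thus $\pi$ is equivalent to $m$ and $P1=1$. By Jensen's inequality $P$ is a contraction on $L^2(\pi)$, and its adjoint is
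$$\hat Pf=e^{U-\Lambda(U)}k^{-1}S^*(kf).$$
Both $P$ and $\hat P$ satisfy the hypotheses of Lemma~\ref{lem:independence}.

Take $U_n\in\cR_K$ with $U_n\to U$, and let $h_n,k_n$ be as in the definition of $\cR_K$. With $c_n=e^{2\av{U_n-U}_\infty}$ we have $P(h_n/h)\le c_nh_n/h$ and $\hat P(k_n/k)\le c_nk_n/k$. Lemma~\ref{lem:independence} gives
\begin{equation}\label{eq:hk}
 Q_{4K}(h)\ge1-\eta,\qquad Q_{4K}(k)\ge1-\eta.
\end{equation}
Since $\rho=e^{-U}hk$, it follows from \eqref{eq:product} that
\begin{equation}\label{eq:rho}
 Q_{K'}(\rho)\ge1-2\eta,\qquad\text{where }K'=16K^2\sup_{U'\in B}e^{2\av{U'}_\infty}.
\end{equation}

{\em Step 3: Approximate subgradients supported in $A_n$.} By Step~1 and Theorem~\ref{thm:BR}, $F$ has a subgradient $\rho$ at some interior point $U_0$ of $B$. From now on $h,\pi,P,\hat P$ are the corresponding objects from Step~2. The sequence $(A_n)$ is asymptotically invariant for $P$. So \eqref{eq:ai}, applied in $L^2(\pi)$ with $f=1$, gives
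$$\eps_n:=\av{1_{A_n}-\hat P1_{A_n}}_{L^1(\pi)}=2\int_{A_n^c}P1_{A_n}\,d\pi\to0.$$
For $U\in B$ put $W_U=U-U_0-\Lambda(U)+\Lambda(U_0)$, and fix $b$ with $\av{W_U}_\infty\le b$ for all $U\in B$. Let
$$D_n=\Big\{\theta\in L^\infty\ \Big|\ 0\le\theta\le1_{A_n},\ \int(1_{A_n}-\theta)\,dm\le3\eta\Big\},\qquad\Phi(\theta,U)=\int\theta W_U\,d\pi.$$
The set $D_n$ is convex and weak$^*$ compact. We claim that there is a constant $C$ with
\begin{equation}\label{eq:minimax}
 \min_{\theta\in D_n}\Phi(\theta,U)\le C\eps_n\quad\text{for all }n\text{ and all }U\in B.
\end{equation}

The left side is Lipschitz in $U$, so we may assume $U\in B\cap\cR_K$. Let $h_U$ be a supersolution for $e^US$ as in the definition of $\cR_K$. Then $g=h_U/h$ satisfies $Pg\le e^{-W_U}g$. By \eqref{eq:product} and \eqref{eq:hk} we can scale $g$ so that $E=\{1\le g\le4K^2\}$ has $m(E)\ge1-2\eta$. Consider
$$\varphi(s)=\log\big(\eta e^{-b}+\min\{e^s,5K^2e^b\}\big),\quad s\in\R.$$
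This function is bounded, increasing and $1$-Lipschitz, and $\varphi'\ge1-\eta$ on $[-b,b+\log(4K^2)]$. With $u=\log g$, Jensen's inequality gives
$$P\varphi(u)\le\log\big(\eta e^{-b}+\min\{Pg,5K^2e^b\}\big)\le\varphi(u-W_U).$$
We can write $\varphi(u)-\varphi(u-W_U)=\vartheta W_U$ with $0\le\vartheta\le1$ and $\vartheta\ge1-\eta$ on $E$. Then $\vartheta1_{A_n}\in D_n$, and
$$\Phi(\vartheta1_{A_n},U)\le\int_{A_n}\big(\varphi(u)-P\varphi(u)\big)\,d\pi=\int(1_{A_n}-\hat P1_{A_n})\varphi(u)\,d\pi\le\av\varphi_\infty\eps_n.$$
This proves \eqref{eq:minimax}.

The function $\Phi$ is linear and weak$^*$ continuous in $\theta$, and it is concave and norm continuous in $U$. The minimax theorem therefore provides $\theta_n\in D_n$ with
\begin{equation}\label{eq:theta}
 \Phi(\theta_n,U)\le C\eps_n\quad\text{for all }U\in B.
\end{equation}

{\em Step 4: Conclusion.} In proving \eqref{eq:goal} we may assume $a>6\eta$. The definition of $D_n$ gives $m(\theta_n\ge1/2)\ge m(A_n)-6\eta$. As $\pi$ and $m$ are equivalent, $z_n=\int\theta_n\,d\pi\le1$ is bounded away from $0$ for large $n$. Dividing \eqref{eq:theta} by $z_n$ shows that $\rho_n=\theta_n\rho/z_n$ is a $(C\eps_n/z_n)$-subgradient of $F$ at $U_0$. By Theorem~\ref{thm:BR} there are subgradients $\rho_n'$ at points $U_n'\to U_0$ with $\av{\rho_n'-\rho_n}_1\to0$. For large $n$ these points are interior to $B$, so \eqref{eq:rho} applies to $\rho_n'$.

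On the other hand, $\rho_n=0$ on $A_n^c$ and $\rho_n\ge\rho/2$ on $\{\theta_n\ge1/2\}$. Lemma~\ref{lem:spread} yields
$$1-2\eta\le\limsup_{n\to\infty}Q_{K'}(\rho_n')\le1-\min\{1-a,\ a-6\eta\},$$
and \eqref{eq:goal} follows.
\end{proof}

\begin{remark}
\begin{enumerate}[(a)]
\item Working on $L^2$ is no restriction. Let $S$ be a linear admissible map with $Sh\le ch$ for some $h\in\cP$. The series in the proof of (a) gives $k\in\cP$ with $S^*k\le c'k$. By the Schur test, $S$ is bounded on $L^2((k/h)\mu)$.
\item The derivation of invariance in Step~2 follows the argument by which Donsker and Varadhan \cite{DV} identify the zeros of their rate function. Part (b) has a relative in ergodic optimization, where continuous subactions generically fail to exist, see \cite{BJ}.
\end{enumerate}
\end{remark}

\section{The Allegretto-Piepenbrink theorem for semigroups}

\subsection{The alternative}
Let $T_t=e^{-tL}$ be a positive $C_0$-semigroup on $L^2$ with growth bound $\omega$, and let $G_\alpha=(L+\alpha)^{-1}$ for $\alpha>\omega$. For $V\in L^\infty$ we write $T_t^V$ and $G_\alpha^V$ for the corresponding operators of $L+V$. By the Trotter formula, $0\le T_t^W\le T_t^V$ if $V\le W$.

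For $f\in L^2\cap\cP$ we have
$$\as{1_{A_n^c}f,G_\alpha(1_{A_n}f)}=\int_0^\infty e^{-\alpha t}\as{1_{A_n^c}f,T_t(1_{A_n}f)}\,dt.$$
This tends to $0$ if and only if the integrand tends to $0$ locally in measure on $(0,\infty)$. Hence the asymptotically invariant sequences of $G_\alpha$ do not depend on $\alpha$. Since $e^{-t\av V_\infty}T_t\le T_t^V\le e^{t\av V_\infty}T_t$, they do not change when a bounded potential is added. We call the semigroup {\em (strongly) irreducible} if $G_\alpha$ is. For irreducibility this is the usual notion.

Let $\cC$ be the set of $V\in L^\infty$ for which some $h\in\cP$ satisfies $T_t^Vh\le h$ for all $t>0$. By the Laplace transform and Euler's formula, the latter is equivalent to $\beta G_\beta^Vh\le h$ for all large $\beta$. Let $\cC^*$ be the same set for $L^*$. We put
$$\lambda(V)=\sup\{c\in\R\mid V-c\in\cC\}.$$
Resolvents of strictly positive functions show $\lambda(V)>-\infty$. As before, either $\lambda\equiv\infty$, or $\lambda$ is finite and $1$-Lipschitz. We call $V$ {\em regular} if $\lambda(V)<\infty$ and $V-\lambda(V)\in\cC\cap\cC^*$.

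\begin{theorem}[The alternative for semigroups]\label{thm:semigroups}
Let $(T_t)$ be an irreducible positive $C_0$-semigroup on $L^2$. If it is strongly irreducible, then every $V\in L^\infty$ is regular. Otherwise the regular potentials form a meagre subset of $L^\infty$.
\end{theorem}

We reduce this to Theorem~\ref{thm:operators} by a Birman-Schwinger argument.

\begin{lemma}\label{lem:BS}
Let $\alpha>\max\{\omega,\esssup V\}$ and $w=\alpha-V$. Then $V\in\cC$ if and only if $wG_\alpha f\le f$ for some $f\in\cP$.
\end{lemma}
\begin{proof}
For large $\beta$ all operators in the resolvent identities
$$G_\alpha=G_\beta^V+G_\beta^V(\beta-w)G_\alpha=G_\beta^V+G_\alpha(\beta-w)G_\beta^V$$
are positive, so the identities hold on $L^+$. If $wG_\alpha f\le f$, then $u=G_\alpha f$ lies in $\cP$. The first identity gives $u\ge G_\beta^V(wu)+G_\beta^V((\beta-w)u)=\beta G_\beta^Vu$, so $V\in\cC$.

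Conversely, let $T_t^Vh\le h$ for all $t$. With $\delta=\alpha-\esssup V>0$ we have $e^{-\alpha t}T_t\le e^{-\delta t}T_t^V$, hence $G_\alpha h\le h/\delta$. Fix a large $\beta$ and put $u=\beta G_\beta^Vh\le h$ and $f=\beta h-(\beta-w)u$. Then $f\ge wu$ and $f\in\cP$. The second identity, applied to $\beta h$, reads
$$G_\alpha f+G_\alpha((\beta-w)u)=u+G_\alpha((\beta-w)u).$$
All terms are finite. So $G_\alpha f=u$ and $wG_\alpha f\le f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semigroups}]
Fix $\alpha>\omega$ and let $\Lambda$ and $\cR$ belong to $S=G_\alpha$. The map $\Psi(V)=\log(\alpha-V)$ is a homeomorphism from the open set $\cO_\alpha=\{V\mid\esssup V<\alpha\}$ onto $L^\infty$. By Lemma~\ref{lem:BS} it maps $\cC\cap\cO_\alpha$ onto
$$\cC'=\{U\mid e^USf\le f\text{ for some }f\in\cP\},$$
and the same holds for the adjoints. In particular, $\lambda\equiv\infty$ if and only if $\Lambda\equiv-\infty$. In that case no potential is regular, and $S$ is not strongly irreducible by Theorem~\ref{thm:operators}.

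In the remaining case the boundaries of $\cC$ and $\cC'$ are $\{\lambda=0\}$ and $\{\Lambda=0\}$. So $\Psi$ maps $\{\lambda=0\}\cap\cO_\alpha$ onto $\{\Lambda=0\}$. Consequently,
$$V\mapsto\Psi(V-\lambda(V))+\lambda(V)$$
is a homeomorphism from the open set $\{V\mid V-\lambda(V)\in\cO_\alpha\}$ onto $L^\infty$, with inverse $U\mapsto\Psi^{-1}(U-\Lambda(U))+\Lambda(U)$. Under this map the regular potentials correspond exactly to $\cR$. Countably many of these open sets cover $L^\infty$, so both claims follow from Theorem~\ref{thm:operators}.
\end{proof}

\begin{remark}
In the second case of the theorem, at least one of $L+V$ and $L^*+V$ has no supersolution at $\lambda(V)$ for generic $V$. For nonsymmetric $L$ we do not determine which one.
\end{remark}

\subsection{Strongly irreducible semigroups}
The next result shows that Theorem~\ref{thm:semigroups} contains \cite[Theorem~A.3]{Sch}. It also covers minorization conditions as in \cite{Twe,Num}.

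\begin{proposition}
An irreducible positive operator on $L^2$ is strongly irreducible if one of its powers dominates a positive kernel operator $H\ne0$. An irreducible positive semigroup is strongly irreducible if some $T_t$ dominates such an $H$.
\end{proposition}
\begin{proof}
By dominated convergence, $H$ maps order bounded weakly convergent sequences to norm convergent ones. Only this property will be used. For semigroups it is shared by $e^{-\alpha t}HG_\alpha\le G_\alpha$, so it suffices to treat an operator $S$.

Let $c>\av S$ and $\bar S=\sum_{j\ge0}c^{-j}S^j$. By Lemma~\ref{lem:zero}, $\bar S$ maps nonzero nonnegative functions in $L^2$ into $\cP$, and hence so does $\bar SH\bar S$. Let $(A_n)$ be asymptotically invariant for $S$. Strong convergence of $1_{A_n^c}S1_{A_n}$ to $0$ passes to products, to norm convergent sums and to smaller positive operators. So $(A_n)$ is asymptotically invariant for $\bar SH\bar S$. If $1_{A_n}\to a$ weak$^*$ along a subsequence, then $\as{(1-a)f,\bar SH\bar S(af)}=0$ for $f\in L^2\cap\cP$. This forces $a=0$ or $a=1$. Thus $(A_n)$ is trivial.
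\end{proof}

\begin{remark}[Singular perturbations]
The existence statement is not limited to bounded potentials. Let $(X_t)$ be a Markov process with lifetime $\zeta$. Suppose that
$$T_tf(x)=\mathbb E_x[f(X_t);t<\zeta],\qquad T_t'f(x)=\mathbb E_x[M_tf(X_t);t<\zeta]$$
are $C_0$-semigroups on $L^2$, where $0<M_t<\infty$ holds $\mathbb P_\mu$-a.e. on $\{t<\zeta\}$. For $f\in L^2\cap\cP$ and large $\alpha$, the measure $e^{-\alpha t}f(X_0)f(X_t)1_{\{t<\zeta\}}\,d\mathbb P_\mu\,dt$ and its product with $M_t$ are finite and equivalent. So the sets $\{X_0\notin A_n,X_t\in A_n\}$ become small for one of them exactly when they do for the other. Hence $(T_t')$ is strongly irreducible if and only if $(T_t)$ is. This applies to Feynman-Kac transforms by signed smooth measures and to Girsanov transforms.
\end{remark}

\section{Criticality, weak Poincaré inequalities and spectral gaps}

In this section $q\ge0$ is a densely defined closed quadratic form on $L^2$ with the first Beurling-Deny criterion $q(|f|)\le q(f)$. We denote its generator by $L$ and assume that the semigroup is irreducible. We call $q$ strongly irreducible if the semigroup is.

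We need the following facts from \cite{Sch}. The form has a closure $q_e$ with respect to convergence in measure, which again has the first Beurling-Deny criterion \cite[Proposition~3.6]{Sch}. The form $q$ is {\em subcritical} if it has a {\em Hardy weight}, that is, some $w\in\cP$ with $\int f^2w\,d\mu\le q(f)$ on $D(q)$. It is {\em critical} if $\ker q_e\ne\{0\}$. In that case $\ker q_e=\R h$ with $h\in\cP$, and $q_e(f\wedge h)\le q_e(f)$ for all $f$ \cite[Section~3]{Sch}. Moreover:
\begin{enumerate}
\item[(F1)] $q$ is subcritical or critical if and only if some $h\in\cP$ satisfies $T_th\le h$ for all $t>0$ \cite[Corollary~5.3]{Sch}.
\item[(F2)] Let $G=\lim_{\alpha\searrow0}G_\alpha$ on $L^+$. If $g,Gg\in\cP$, then $g/Gg$ is a Hardy weight \cite[remark after Theorem~5.2]{Sch}.
\item[(F3)] Let $q$ be critical and let $w\in\cP$ satisfy $\int h^2w\,d\mu<\infty$. A {\em weak Poincaré inequality} is an estimate
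$$\int f^2w\,d\mu\le\beta(r)q_e(f)+r\av{f/h}_\infty^2,\quad r>0,$$
with finite $\beta(r)$, for all $f\in L^2(w\mu)$ orthogonal to $h$. It holds if and only if $(D(q_e)/\R h,q_e)$ is complete, and if and only if
\begin{equation}\label{eq:W}
 q_e(f_n)\to0\ \text{ implies }\ f_n-c_nh\to0\text{ in measure for suitable }c_n\in\R,
\end{equation}
see \cite[Theorem~6.1]{Sch}.
\end{enumerate}

In the present situation $\lambda(V)=\inf\sigma(L+V)$. Indeed, resolvents give supersolutions below the spectrum, and the Schur test gives the reverse inequality. We study the nonnegative forms
$$q^V(f)=q(f)+\int(V-\lambda(V))f^2\,d\mu,\quad V\in L^\infty.$$
We say that $q^V$ has a {\em spectral gap} if $\lambda(V)$ is an isolated simple eigenvalue of $L+V$.

\begin{theorem}[Characterization of strong irreducibility]\label{thm:forms}
For $q$ as above, any one of the following statements implies all the others.
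\begin{enumerate}[(i)]
\item $q$ is strongly irreducible.
\item For every $V\in L^\infty$ the form $q^V$ is subcritical or critical.
\item The set of $V\in L^\infty$ for which $q^V$ is subcritical or critical is not meagre.
\item Every critical $q^V$ satisfies a weak Poincaré inequality.
\item Some $q^V$ is critical and satisfies a weak Poincaré inequality.
\item The set of $V$ for which $q^V$ has a spectral gap is open and dense in $L^\infty$.
\item Some $q^V$ has a spectral gap.
\end{enumerate}
If $q$ is subcritical, the list can be extended by:
\begin{enumerate}
\item[(viii)] For every Hardy weight $w$ there is $g\in\cP$ with $Gg\in\cP$ and $w\le g/Gg$.
\end{enumerate}
\end{theorem}

Three lemmas prepare the proof.

\begin{lemma}\label{lem:WPI}
A critical form is strongly irreducible if and only if it satisfies \eqref{eq:W}.
\end{lemma}
\begin{proof}
Suppose that \eqref{eq:W} fails for $(f_n)$. After subtracting multiples of $h$, we may assume that $0$ is a median of $f_n/h$. After changing signs and passing to a subsequence, $m(f_n\ge\eps h)\ge\eps$ for some $\eps>0$. Choose $\delta_n\searrow0$ with $q_e(f_n)/\delta_n^2\to0$. By the pigeonhole principle there are $t_n\in[0,\eps)$ with $m(t_n<f_n/h<t_n+\delta_n)\to0$. Put
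$$u_n=\big(\delta_n^{-1}(f_n-t_nh)_+\big)\wedge h,\qquad C_n=\{f_n>t_nh\}.$$
Then $q_e(u_n)\le q_e(f_n)/\delta_n^2\to0$, $u_n-1_{C_n}h\to0$ in measure, and $\eps\le m(C_n)\le1/2$.

By the definition of $q_e$ there are nonnegative $v_n\in D(q)$ with $q(v_n)\to0$ and $v_n-1_{C_n}h\to0$ in measure. For $A_n=\{v_n\ge h/2\}$ we get $m(A_n\triangle C_n)\to0$ and $1_{A_n^c}v_n\to0$ in measure. The spectral theorem gives $\av{G_1v_n-v_n}_2^2\le q(v_n)$. Hence $1_{A_n^c}G_1(1_{A_n}h)\le2\cdot1_{A_n^c}G_1v_n\to0$ in measure, and $q$ is not strongly irreducible.

Now assume \eqref{eq:W} and let $(A_n)$ be asymptotically invariant. By symmetry, so is $(A_n^c)$. For $g\in L^2$ put $u_n=G_1(1_{A_n}g)$ and $u_n'=G_1(1_{A_n^c}g)$. Then $u_n-1_{A_n}G_1g\to0$ and $u_n'-1_{A_n^c}G_1g\to0$ in $L^2$. Therefore
$$q(u_n,u_n')=\as{1_{A_n}g-u_n,u_n'}\to0,\qquad\text{and so}\qquad\limsup_{n\to\infty}q(u_n)\le q(G_1g).$$
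The range of $G_1$ is a form core and $h\in\ker q_e$. So there are $g_j\in L^2$ with $G_1g_j\to h$ in measure and $q(G_1g_j)\to0$. A diagonal choice gives $n_j\to\infty$ and $f_j\in D(q)$ with $q(f_j)\to0$ and $f_j-1_{A_{n_j}}h\to0$ in measure. By \eqref{eq:W}, $1_{A_{n_j}}-c_j\to0$ in measure, so $(A_{n_j})$ is trivial. The argument applies to every subsequence of $(A_n)$, hence $(A_n)$ is trivial.
\end{proof}

The next lemma is an abstract version of an argument of Lieb \cite{Lie}.

\begin{lemma}\label{lem:ground}
The set of $V$ for which $\ker q^V$ contains a function in $L^2\cap\cP$ is dense in $L^\infty$.
\end{lemma}
\begin{proof}
Let $I(\rho)=q(\sqrt\rho)$ for probability densities $\rho$, and $I=\infty$ elsewhere on $L^1$. Since $\av{\sqrt\rho-\sqrt\sigma}_2^2\le\av{\rho-\sigma}_1$, this functional is lower semicontinuous. For $u=\sqrt{f^2+g^2}$ the positivity of $T_t$ gives $fT_tf+gT_tg\le uT_tu$. Hence $q(u)\le q(f)+q(g)$, and $I$ is convex. We have $I^*(-V)=-\lambda(V)$. By Theorem~\ref{thm:BR}, for a dense set of $V$ there is $\rho$ with $q(\sqrt\rho)+\int V\rho\,d\mu=\lambda(V)$. Then $\sqrt\rho\in\ker q^V$, and $\sqrt\rho\in\cP$ by Lemma~\ref{lem:zero}.
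\end{proof}

The last lemma combines maximal F{\o}lner sets, used for group actions in \cite{LVZ1,LVZ2}, with the usual proof of Cheeger's inequality \cite{LS}.

\begin{lemma}\label{lem:gap}
Let $q$ be strongly irreducible and let $\ker q$ contain some $\psi\in L^2\cap\cP$. For every small $\kappa>0$ there is a set $B$ such that $q^{\kappa^21_B}$ has a spectral gap.
\end{lemma}
\begin{proof}
Normalize $\psi$ so that $\pi=\psi^2\mu$ is a probability measure. We work in $L^2(\pi)$. The operator $Rf=G_1(\psi f)/\psi$ is positive and self-adjoint, and $R1=1$. By the spectral theorem, $\cD(f):=\as{f-Rf,f}\le q(\psi f)$. The set function $J(A)=\as{1_{A^c},R1_A}$ is subadditive, and strong irreducibility gives
$$\kappa_0:=\inf\{J(A)\mid1/4\le\pi(A)\le3/4\}>0.$$
Let $\kappa<\kappa_0$. The conditions $J(B)\le\kappa\pi(B)$ and $\pi(B)\le3/4$ are preserved by increasing unions. So there is a set $B$ which is maximal, up to null sets, subject to them. Necessarily $\pi(B)<1/4$. If $\pi(A)\le1/2$ and $\pi(A\setminus B)>0$, maximality gives $J(A)+\kappa\pi(B)\ge J(A\cup B)>\kappa\pi(A\cup B)$. Thus
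$$J(A)\ge\kappa\pi(A\setminus B)\quad\text{whenever }\pi(A)\le1/2.$$

Let $f=\sum_ia_i1_{E_i}\ge0$ for a finite partition $(E_i)$ of $X$, with $\int f^2d\pi=1$ and $\pi(f>0)\le1/2$. Put $c_{ij}=\as{1_{E_i},R1_{E_j}}$. Then $\cD(f)=\frac12\sum c_{ij}(a_i-a_j)^2$ and $\frac12\sum c_{ij}(a_i+a_j)^2\le2$. By the Cauchy-Schwarz inequality,
$$\kappa\int_{B^c}f^2d\pi\le\int_0^\infty J(\{f^2>t\})\,dt=\frac12\sum_{i,j}c_{ij}|a_i^2-a_j^2|\le\sqrt{2\cD(f)}.$$
Squaring gives $\cD(f)+\kappa^2\int_Bf^2d\pi\ge\kappa^2/2$. By approximation from below, the form $\cE(f)=q(\psi f)+\kappa^2\int_Bf^2d\pi$ satisfies
\begin{equation}\label{eq:cheeger}
 \cE(f)\ge\frac{\kappa^2}2\int f^2d\pi
\end{equation}
for all $f\ge0$ with $\pi(f>0)\le1/2$. Since $\cE(f)\ge\cE(f_+)+\cE(f_-)$, this extends to all $f$ with median $0$.

Every two-dimensional subspace contains a unit vector with median $0$. Otherwise its unit circle would be covered by the two disjoint open sets $\{f\mid\pi(\pm f>0)>1/2\}$, which are exchanged by $f\mapsto-f$. So by \eqref{eq:cheeger} the spectral subspace of $\cE$ for $[0,\kappa^2/2)$ has dimension at most one. It is nonzero because $\cE(1)<\kappa^2/4$.
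\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
Recall that $q$ and all $q^V$ have the same asymptotically invariant sequences.

(i) $\Leftrightarrow$ (ii) $\Leftrightarrow$ (iii): Combine Theorem~\ref{thm:semigroups}, (F1) and Baire's theorem.

(i) $\Rightarrow$ (iv) and (v) $\Rightarrow$ (i): Combine Lemma~\ref{lem:WPI} and (F3).

(iv) $\Rightarrow$ (v): Critical forms $q^V$ exist by Lemma~\ref{lem:ground}.

(i) $\Rightarrow$ (vi) $\Rightarrow$ (vii): Density follows by applying Lemma~\ref{lem:gap} to the forms from Lemma~\ref{lem:ground}. Openness follows from the min-max principle.

(vii) $\Rightarrow$ (v): A form with a spectral gap is critical. The spectral theorem gives \eqref{eq:W} for sequences in its domain, and the extended domain is reached by approximation.

(i) $\Leftrightarrow$ (viii): Let $w$ be a Hardy weight. Then $w^{1/2}G_\alpha^{1/2}$ is a contraction on $L^2$ for each $\alpha>0$. So the contractions $w^{1/2}G_\alpha w^{1/2}$ increase, as $\alpha\searrow0$, to a self-adjoint positive contraction $S=w^{1/2}Gw^{1/2}$, and the convergence is strong. By \eqref{eq:ai}, $S$ has the same asymptotically invariant sequences as $G_1$. For $h\in\cP$ and $g=w^{1/2}h$,
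\begin{equation}\label{eq:hardy}
 e^USh\le ch\quad\Longleftrightarrow\quad e^Uw\,Gg\le cg.
\end{equation}
If (i) holds, the Neumann series and Theorem~\ref{thm:existence} give $h\in\cP$ with $Sh\le h$. This is (viii).

Conversely, assume (viii). The function $\Lambda$ of $S$ is finite by the Schur test. Let $\Lambda(U)=0$. By \eqref{eq:hardy} and (F2), $e^Uw/c$ is a Hardy weight for each $c>1$, and hence so is $e^Uw$. Now (viii) and \eqref{eq:hardy} show $U\in\cR$. As $\cR$ is invariant under adding constants, $\cR=L^\infty$. Theorem~\ref{thm:operators} gives (i).
\end{proof}

For a critical form we have $q=q^0$, and the theorem reads as follows.

\begin{corollary}
Let $q$ be critical. If $(D(q_e)/\ker q_e,q_e)$ is complete, then every $q^V$ is subcritical or critical. If it is not complete, then $q^V$ is neither subcritical nor critical for all $V$ in a dense $G_\delta$-subset of $L^\infty$.
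\end{corollary}

The Ornstein-Uhlenbeck form on an infinite-dimensional Wiener space has a spectral gap. It therefore belongs to the first case, although it has no heat kernel. The forms on configuration spaces without a weak Poincaré inequality in \cite[Section~7]{RW} belong to the second case.

Further examples come from groups. Let $\Gamma$ have a finite symmetric generating set $\Sigma$ and act ergodically by measure preserving maps on a standard probability space $(X,\mu)$. Consider $q(f)=\sum_{s\in\Sigma}\av{f-f\circ s}_2^2$. Supersolutions for $q^V$ are stationary positive supersolutions of an ergodic Schrödinger operator on the Cayley graph.

\begin{corollary}
$\Gamma$ has Kazhdan's property (T) if and only if, for every such action and every $V\in L^\infty$, the form $q^V$ is subcritical or critical. If $\Gamma$ is amenable and $\mu$ has no atoms, then $q^V$ is neither subcritical nor critical for generic $V$.
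\end{corollary}
\begin{proof}
The resolvent is a power series with positive coefficients in the operator $f\mapsto\sum_sf\circ s$. So $(A_n)$ is asymptotically invariant exactly when $\mu(sA_n\triangle A_n)\to0$ for all $s\in\Sigma$. Hence $q$ is strongly irreducible if and only if the action is strongly ergodic. By \cite{CW,KS}, property (T) is equivalent to strong ergodicity of all ergodic actions, and an amenable group has no strongly ergodic action on a nonatomic space. Now apply Theorem~\ref{thm:forms}.
\end{proof}

\begin{remark}[State of the art]
\begin{enumerate}[(a)]
\item Asymptotically invariant sequences come from ergodic theory \cite{CW,KS}. For Markov semigroups, closely related uniform irreducibility conditions were introduced by Kusuoka \cite{Kus}, Aida \cite{Aid} and Hino \cite{Hin}, see also \cite{GW}. There they are combined with hyperboundedness or uniform integrability to obtain eigenfunctions in $L^p$ and spectral gaps. For conservative Dirichlet forms on probability spaces, Lemma~\ref{lem:WPI} is a variant of results in \cite{Aid,RW}.
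\item Statement (vi) is analogous to the theorem of Cyr and Sarig \cite{CS} on Ruelle operators for countable Markov shifts.
\item The relation between Hardy inequalities and superharmonic functions for Dirichlet forms is studied in \cite{Fit}. The point of (viii) is that the constant is exact.
\item To our knowledge it is new that strong irreducibility alone yields supersolutions at the critical parameter, and that it is necessary for this.
\end{enumerate}
\end{remark}

\appendix
\section{Schur tests at the norm and Schep's question}\label{sec:schep}

Let $1<p<\infty$, let $(Y,\nu)$ be $\sigma$-finite and let $T\colon L^p(\mu)\to L^p(\nu)$ be positive and nonzero. Let $\cW\subseteq L^\infty$ be the open set of weights $w>0$ with $1/w\in L^\infty$. The function
$$N(w)=\sup\Big\{\av{Tf}_p^p\ \Big|\ \int|f|^pw\,d\mu=1\Big\}$$
is continuous on $\cW$. We call $h\in\cP$ a {\em Schur function} for $w$ if
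\begin{equation}\label{eq:schur}
 T^*(Th)^{p-1}\le N(w)\,w\,h^{p-1}.
\end{equation}
With $N(w)$ replaced by any larger number, \eqref{eq:schur} has a solution in $\cP$, see \cite{Gag} and \cite[Theorems~4 and~8]{Schep}. Schep's question \cite[Section~8]{Schep}, for $T$ regarded as an operator on $L^p(w\mu)$, is whether a Schur function exists. For strictly positive integral kernels this is proved in \cite[Theorem~A.1]{Sch}.

Put $s=\min\{1,p-1\}$ and
$$\Theta g=\big(T^*(Tg^{1/s})^{p-1}\big)^{s/(p-1)}.$$
This map is admissible, by Minkowski's inequality for $T^*$ if $p\ge2$ and for $T$ if $p<2$. We call $T$ {\em (strongly) indecomposable} if $\Theta$ is (strongly) irreducible. For $g\in L^p\cap\cP$,
$$\int_{A^c}g\,T^*(T(1_Ag))^{p-1}d\mu=\int T(1_{A^c}g)\,(T(1_Ag))^{p-1}d\nu.$$
By dominated convergence and density, $(A_n)$ is therefore asymptotically invariant for $\Theta$ if and only if
\begin{equation}\label{eq:aiT}
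 \av{T(1_{A_n}g)\wedge T(1_{A_n^c}g)}_p\to0\quad\text{for one (equivalently, every) }g\in L^p\cap\cP.
\end{equation}

\begin{theorem}\label{thm:schep}
Let $T$ be indecomposable. If $T$ is strongly indecomposable, then every $w\in\cW$ has a Schur function. Otherwise the weights with a Schur function form a meagre subset of $\cW$.
\end{theorem}
\begin{proof}
The first claim is Theorem~\ref{thm:existence} for the map $w^{-s/(p-1)}\Theta$, applied to the functions $h^s$. For the second claim, call $w$ {\em norming} if the supremum $N(w)$ is attained. A maximizer $\psi\ge0$, in any normalization, solves the Euler-Lagrange equation $T^*(T\psi)^{p-1}=N(w)w\psi^{p-1}$. So $\psi\in\cP$ by Lemma~\ref{lem:zero}.

{\em Step 1: Let $f_n\ge0$, $\av{f_n}_p=1$ and $N(w)\int f_n^pw\,d\mu-\av{Tf_n}_p^p\to0$. Then there are norming weights $w_n\to w$ with maximizers $\psi_n$ such that $\av{\psi_n^p-f_n^p}_1\to0$. In particular, norming weights are dense.}

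Let $I(\rho)=-\av{T\rho^{1/p}}_p^p$ for probability densities $\rho$, and $I=\infty$ elsewhere on $L^1$. This functional is lower semicontinuous. It is convex by the reverse Minkowski inequality with exponent $1/p$. For $W=N(w)w$ we have $I^*(-W)=0$, and $f_n^p$ is an $o(1)$-subgradient at $-W$. Theorem~\ref{thm:BR} gives $W_n\to W$ and subgradients $\psi_n^p$ at $-W_n$ with $\av{\psi_n^p-f_n^p}_1\to0$. With $c_n=I^*(-W_n)\to0$ we obtain $\av{Tf}_p^p\le\int(W_n+c_n)|f|^pd\mu$ for all $f$, with equality for $f=\psi_n$. For large $n$ we can take $w_n=(W_n+c_n)/N(w)$.

{\em Step 2: Let $w$ be norming with maximizer $\psi$, and let $h_n$ be Schur functions for weights $w_n\to w$. Then $\limsup_nQ_K(h_n^s)\le Q_{4K}(\psi^s)$.}

We may assume $T\psi>0$, since every $Tf$ vanishes where $T\psi$ does. The positive operators
$$Mf=\frac{T(\psi f)}{T\psi},\qquad\hat Mg=\frac{T^*((T\psi)^{p-1}g)}{N(w)w\psi^{p-1}}$$
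preserve constants. For $P=\hat MM$ we have
$$N(w)\int f\,Pg\;w\psi^pd\mu=\int Mf\,Mg\,(T\psi)^pd\nu.$$
So $P$ is symmetric for the probability measure $\pi$ proportional to $w\psi^p\mu$, and it is irreducible by \eqref{eq:aiT}. The functions $g_n=h_n/\psi$ satisfy $\hat M(Mg_n)^{p-1}\le c_ng_n^{p-1}$ with constants $c_n\to1$. Jensen's inequality, for $\hat M$ if $p\ge2$ and for $M$ if $p<2$, gives $Pg_n^s\le c_n^{s/(p-1)}g_n^s$. Now apply Lemma~\ref{lem:independence}.

{\em Step 3: Conclusion.} Let $(A_n)$ satisfy \eqref{eq:aiT} with $m(A_n)\to a\in(0,1)$, and fix $0<\eta<\min\{a,1-a\}$. Let $\cW_K$ be the set of weights having a Schur function $h$ with $Q_K(h^s)\ge1-\eta$. It suffices to show that each $\cW_K$ is nowhere dense.

Suppose that its closure contains a nonempty open set $O\subseteq\cW$. By Step~1, $O$ contains a norming weight $w$, with maximizer $\psi$. Put $x_n=M1_{A_n}$. The Euler-Lagrange equation gives
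$$N(w)\int_{A_n}\psi^pw\,d\mu-\av{T(1_{A_n}\psi)}_p^p=\int(x_n-x_n^p)(T\psi)^pd\nu.$$
This tends to $0$ by \eqref{eq:aiT}, because $x-x^p\le p\min\{x,1-x\}$ on $[0,1]$. The norms $\av{1_{A_n}\psi}_p$ are bounded away from $0$ for large $n$. So Step~1 applies to $f_n=1_{A_n}\psi/\av{1_{A_n}\psi}_p$ and yields norming weights $w_n\in O$ with maximizers $\psi_n$. Step~2, applied to each $w_n$, gives $Q_{4K}(\psi_n^s)\ge1-\eta$. But by Lemma~\ref{lem:spread},
$$\limsup_{n\to\infty}Q_{4K}(\psi_n^s)=\limsup_{n\to\infty}Q_{(4K)^{p/s}}(\psi_n^p)\le1-\min\{a,1-a\}<1-\eta.$$
This contradiction finishes the proof.
\end{proof}

\begin{remark}
Both cases occur for every $p$.
\begin{enumerate}[(a)]
\item Let $T$ have a strictly positive kernel and let $(A_n)$ satisfy \eqref{eq:aiT}. Every weak$^*$ limit $a$ of a subsequence of $(1_{A_n})$ has $T(ag)\wedge T((1-a)g)=0$, so $a=0$ or $a=1$. Hence $T$ is strongly indecomposable, and we recover \cite[Theorem~A.1]{Sch}.
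\item Let $\tau$ be an irrational rotation of the circle and $Tf=f+f\circ\tau$. Then $T1_A\wedge T1_{A^c}=1_{A\triangle\tau^{-1}A}$. So $T$ is indecomposable by ergodicity, and it is not strongly indecomposable by Rokhlin's lemma. For generic $w$, Schep's question thus has a negative answer for $T\colon L^p(w\mu)\to L^p(\mu)$.
\end{enumerate}
\end{remark}

\end{document}
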